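# The Price of Distributed Coding: Reliability of the Gaussian Multiple-Access Channel at High SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that at high signal-to-noise ratio, the Gaussian multiple-access channel (MAC) with any number of users is as reliable as a single user who holds their total power. This holds at every fixed distance from the sum capacity, including the expurgation region, provided all the rates grow. We also find the leading term of the remaining loss. If user $k$ has a fraction $\beta_k$ of the power and rate $R_k$, then at a prescribed exponent of the maximal error probability, separate encoding costs $\frac12\sum_k\beta_ke^{-2R_k/\beta_k}$ in sum rate, up to a factor $1+o(1)$ and an additive term polynomially small in the SNR. Nested lattices attain this value, and a converse for arbitrary codes matches it. Exponent zero gives the corresponding expansion of the maximal-error capacity region. For the average error probability, we find the sharp constant at all rates above the critical rate, and the order of the loss below it.

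## I. Introduction

How much reliability is lost because the encoders of a MAC cannot cooperate? Random-coding exponents were derived by Slepian and Wolf [2], Gallager [3] and Liu and Hughes [4], and Nazari et al. [5] added expurgation of one codebook. For the Gaussian MAC, Gallager's spherical-shell exponent falls short of the random-coding exponent of a single user with the sum of the powers. Sphere-packing bounds exist for discrete channels [6], [7], while the standard Gaussian converse lets the users cooperate [8] and so cannot detect a loss.

Low rates pose a further problem, since a sum of expurgated codebooks need not be expurgated. Haim, Kochman and Erez [1] solved it for modulo-additive channels by splitting a linear code between the users. In the Gaussian case they used nested lattices. Their scheme attains the Poltyrev exponent with the power of the strongest user only, which costs half a bit for two equal users at any SNR. They attributed this loss to an imperfect tiling of the output sphere, and anticipated improvements.

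We show that the loss can be made to vanish, and we determine how fast. The signal space is divided into one subspace per user, with dimensions proportional to the powers. Each user holds the coarsest layer of a lattice chain in its own subspace. The finer layers use little power, and they are shared out to meet the rates. All sums of codewords lie in one good constellation, so the exponent is that of the full block length.

The converse shows that every nearly optimal code has this subspace structure. A user whose rate exceeds the share of its subspace must then put power into the subspaces of others. This creates many message tuples whose codewords partly cancel, and these tuples form a single-user code that is too dense to be reliable.

Varying the power split along the block is a form of coded time sharing [4]. Tan [10] recently showed that it lowers the dispersion of the two-user Gaussian MAC and is second-order optimal at a fixed average error probability. Our regime is a fixed exponent. We also treat maximal error, whose capacity region is known to differ from the usual one for some discrete channels [9]. Other ingredients are the nesting of [1], rate splitting [12] and lattice averaging [13], [14]. The volume argument in the converse is in the spirit of the Laplace-transform Santaló inequality [15], though that result is not used.

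Section II collects definitions and lattice tools. Section III states the main theorem and constructs the codes, and Section IV proves the converse. Section V compares the result with earlier bounds, and Section VI lists what remains open.

## II. Background and Definitions

Logarithms are natural, $Z$ is a standard Gaussian vector in $\mathbb R^n$, $\varphi_t$ is the density of $\sqrt tZ$, and $B(r)$ is the centered ball of radius $r$. Block lengths tend to infinity along a subsequence, as in the usual $\limsup$ definition of an exponent. Error probabilities $p_n$ *have exponent* $E\ge0$ if $p_n\to0$ and $p_n\le e^{-nE+o(n)}$.

### A. Single-User Channel

A *constellation* is a discrete set $\Gamma\subset\mathbb R^n$. Its density is $\limsup_{b\to\infty}|\Gamma\cap[-b,b]^n|/(2b)^n$. Its error probability is the supremum, over its points, of the error probability of nearest-neighbor decoding in noise $\sigma Z$.

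Let $D(E)$ be the least $\delta$ for which there are constellations with exponent $E$ and density at least
$$(2\pi e\sigma^2)^{-n/2}e^{-n\delta-o(n)}.$$
Thus $D$ is the inverse of the reliability function of the unconstrained Gaussian channel. It does not depend on $\sigma$.

Define $\mu=\mu(E)\ge1$ by $E=\frac12(\mu-1-\log\mu)$, and let $E_{cr}$ correspond to $\mu=2$. Poltyrev [11] showed that
$$D(E)=\tfrac12\log\mu\qquad(0\le E\le E_{cr}).\tag{1}$$
He also showed that $D(E_P(x))\le\frac12\log x$, where $E_P(x)$ equals $\frac12(x-1-\log x)$ on $[1,2]$, $\frac12\log(ex/4)$ on $[2,4]$, and $x/8$ for $x\ge4$. The function $D$ is not known in general.

Put $a=\sigma\sqrt{\mu n}$, so that $\Pr(|\sigma Z|\ge a)\le e^{-nE}$ by the Chernoff bound. We will use the following observation twice.

*Periodization.* Let $\mathcal V$ be the Voronoi cell of a lattice $\Lambda$. If a finite set $\mathcal F$ has error probability $p$ and $\mathcal F+B(a)\subset\mathcal V$, then $\mathcal F+\Lambda$ has error probability at most $p+e^{-nE}$. Indeed, points of different copies of $\mathcal F$ are at least $2a$ apart.

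**Lemma 1.** If $0<E'\le E$, then $0\le D(E)-D(E')\le\frac12\log(E/E')$.

*Proof.* The first inequality is clear. For the second, take $\sigma=1$ and let $\Phi$ be the normal distribution function. A Voronoi cell $\mathcal V$ of Gaussian measure $\Phi(b)$, $b>0$, contains $B(b)$, because each half-space containing it has at least that measure. Hence $s\mathcal V\supset\mathcal V+B((s-1)b)$ for $s\ge1$. By Gaussian isoperimetry [16], $s\mathcal V$ has measure at least $\Phi(sb)$. So dilation by $s$ multiplies the exponent by at least $s^2$, and the density by $s^{-n}$. ∎

### B. MAC Channel

There are $K\ge2$ users, and
$$Y=X_1+\dots+X_K+\sigma Z.$$
Encoders are deterministic, and every codeword of user $k$ satisfies $|x_k|^2\le n\beta_k$. The power fractions $\beta_k>0$ are fixed and sum to one, so $A=1/\sigma^2$ is the total SNR. For a set $S$ of users, $R_S$ and $X_S$ denote sums over $S$, and $R_\Sigma$ is the sum rate.

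An error occurs when any message is decoded wrongly. A rate vector is *$E$-achievable* if there are codes whose rates tend to it and whose error probabilities have exponent $E$. The error probability is either the *maximum* or the *average* over message tuples.

### C. Lattice Preliminaries

**Lemma 2.** Let $L\subset\mathbb R^m$ be a lattice with covering radius $\varrho$, and let $p$ be prime. Put $L'=L+\mathbb Zu$, where $u$ is a uniform nonzero element of $p^{-1}L/L$. For nonincreasing $f\ge0$,
$$\mathbb E\sum_{x\in L'\setminus L}f(|x|)\le\frac{e\int f(|x|)\,dx+f(0)\operatorname{vol}B((m+1)\varrho/p)}{\det L'}.$$

*Proof.* A point of $p^{-1}L\setminus L$ lies in $L'$ with probability $(p-1)/(p^m-1)\le p^{1-m}$. The cells of $p^{-1}L$ have volume $p^{1-m}\det L'$ and radius $\xi=\varrho/p$. So the expectation is at most $\int f((|y|-\xi)_+)\,dy/\det L'$. Finally, $|y|-\xi\ge m|y|/(m+1)$ when $|y|\ge(m+1)\xi$. ∎

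In our applications $f$ is bounded, $\varrho=O(m)$, $p$ is at least exponentially large and $|\log\det L'|=O(m)$. The second term then contributes $e^{-\Omega(m^2)}$.

**Lemma 3.** Fix *levels* $\ell_1>\dots>\ell_J>0$, and let $r_j=\sqrt{m\ell_j}$. For large $m$ there are lattices $L_1\subset\dots\subset L_J$ in $\mathbb R^m$, with covering radii $O(m)$, such that:

1. $\det L_j=(2\pi e\ell_j)^{m/2}e^{o(m)}$;
2. the intersection $\Omega_j$ of $B(r_j)$ with the open Voronoi cell of $L_j$ has at least $3/4$ of the volume of $B(r_j)$;
3. $L_j$ has minimum distance at least $r_j$.

*Proof.* With $U$ uniform in $B(r_j)$, put
$$f_j(|x|)=\Pr(|U-x|\le|U|)+1\{|x|\le r_j\}.$$
This function is nonincreasing, vanishes beyond $2r_j$, and has integral at most $2\operatorname{vol}B(r_j)$. Also $f_{j+1}\le f_j$.

Start from $L_0=3r_1\mathbb Z^m$. Obtain $L_j$ from $L_{j-1}$ by Lemma 2, choosing the prime by Bertrand's postulate so that $\det L_j/\operatorname{vol}B(r_j)\in[m,4m]$. By induction we can arrange that $\sum_{x\in L_j\setminus0}f_j(|x|)\le6j/m$. This gives properties 2 and 3. ∎

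## III. Coding for Gaussian MAC Channels: Nesting in Subspaces

Fix $E$, and define
$$\Delta=\tfrac12\log A-D(E)-R_\Sigma,\qquad \varepsilon_k=e^{-2R_k/\beta_k},\qquad \Psi=\tfrac12\sum_k\beta_k\varepsilon_k .$$
Let $\zeta=1/A$ if $E\le E_{cr}$, and $\zeta=A^{-\beta_{\min}/3}$ otherwise.

The largest $E$-achievable rate of a single user with SNR $A$ is $\frac12\log A-D(E)+O(\zeta)$. One direction follows by intersecting a constellation with a ball, and the other by Lemma 5 below. So $\Delta$ measures the rate lost relative to that user.

**Theorem 1.** Let $\theta=1$ for maximal error and any $E\ge0$. Let $\theta=1-1/\mu(E)$ for average error and $0<E\le E_{cr}$. For every $\eta>0$ there are constants $C,R_0,A_0$, depending only on $\eta$, $E$ and the power fractions, such that whenever $A\ge A_0$ and $\min_kR_k\ge R_0$:

(a) if $\Delta\ge(\theta+\eta)\Psi+C\zeta$, the rates are $E$-achievable;

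(b) if the rates are $E$-achievable, then $\Delta\ge(\theta-\eta)\Psi-C\zeta$.

For average error and $E>E_{cr}$, (a) holds with $\theta=1$ and (b) holds with $\theta=2E/(1+2E)$.

In the first two cases, the boundary of the $E$-achievable region is therefore
$$\boxed{\;R_\Sigma=\tfrac12\log A-D(E)-\frac{\theta+o(1)}2\sum_k\beta_ke^{-2R_k/\beta_k}+O(\zeta).\;}\tag{2}$$
Since $\Psi\to0$ as the rates grow, the following is immediate.

**Corollary 1.** Let $A\to\infty$, $\min_kR_k\to\infty$ and $\frac12\log(1+A)-R_\Sigma\to\delta>0$. Under either error criterion, every $E>0$ with $D(E)<\delta$ is eventually achievable, and every $E$ with $D(E)>\delta$ is eventually not. In particular, the MAC exponent tends to $E_P(e^{2\delta})$ for $\delta<\frac12\log2$, and its lower limit is at least $E_P(e^{2\delta})$ for every $\delta$.

To interpret $\Psi$, let user $k$ occupy $\beta_kn$ dimensions at unit power. A lattice code of rate $R_k$ then has cells of variance $\varepsilon_k$. Another user can fill these cells, but must divert power $\beta_k\varepsilon_k$ from its own subspace. This costs rate $\frac12\beta_k\varepsilon_k$.

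The rest of this section proves (a).

### A. The Fine Constellation

Split the coordinates into $K$ *bands*, of lengths $n_k=\beta_kn+O(1)$. In each band we will use a chain from Lemma 3 whose last level is $v_0=\nu\sigma^2$. Here $\nu$ is a large constant if $E\le E_{cr}$, and $\nu=A^{2\beta_{\min}/3}$ otherwise. Let $\Lambda$ be the direct sum of the last lattices. Its minimum distance is $d\ge\sqrt{v_0\min_kn_k}$, so $\tau=2a/d=O(\nu^{-1/2})$ is less than one.

**Lemma 4.** There is a $\Lambda$-periodic constellation $\Gamma$ with exponent $E$ and density at least $(2\pi e\sigma^2)^{-n/2}e^{-nD'-o(n)}$. Here $D'=D(E)$ if $E\le E_{cr}$, and $D'=D(E)+O(\zeta)$ otherwise.

*Proof.* Let $0<E\le E_{cr}$. Take $\Gamma\supset\Lambda$ from Lemma 2, with determinant within a constant factor of $(2\pi e\mu\sigma^2)^{n/2}$. Since $d>2a$, its error probability is at most $e^{-nE}+\sum_{x\in\Gamma\setminus\Lambda}f(|x|)$, where
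$$f(|x|)=\Pr(|\sigma Z-x|\le|\sigma Z|\le a).$$
Put $\chi=|Z|^2/(\mu n)$ and $\rho=\mu-1\in(0,1]$. Up to a constant factor, $\int f/\det\Gamma$ is at most
$$\mathbb E[\chi^{n/2};\chi\le1]\le\mathbb Ee^{\rho n(\chi-1)/2}=e^{-nE}.$$
So some $\Gamma$ has error probability $O(e^{-nE})$. For $E=0$, use this argument with $n^{-1/2}$ in place of $E$.

Now let $E>E_{cr}$, and let $\mathcal V$ be the cell of $\Lambda$. Take a constellation attaining $D(E)$. By averaging, some translate of it has at least half its density in $(1-\tau)\mathcal V$. Since $(1-\tau)\mathcal V+B(a)\subset\mathcal V$, we may periodize these points. The density loses a factor $(1-\tau)^n/2$, and $\tau=O(\zeta)$. ∎

### B. Codebook Construction

*Layers.* For consecutive levels in band $k$, some translate of $L_{j+1}$ has at least $\operatorname{vol}\Omega_j/\det L_{j+1}$ points in $\Omega_j$. We call them the *layer from $\ell_j$ to $\ell_{j+1}$*. They are distinct modulo $L_j$. Asymptotically, the layer has power at most $\beta_k\ell_j$ and supports rate $\frac{\beta_k}2\log(\ell_j/\ell_{j+1})$.

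In the same way, intersect a translate of $\Gamma$ with the product of the last sets $\Omega$ of the bands. This *floor layer* has power at most $v_0$ and supports rate $\frac12\log\nu-D'>0$. Its points are distinct modulo $\Lambda$.

*Levels.* Let user 1 maximize $R_k/\beta_k$. By increasing $R_1$ we may assume equality in the hypothesis of (a), so $0\le\Delta\le1$ when $R_0,A_0$ are large. Then
$$\varepsilon_1\le e^{-2R_\Sigma}\le C_0\sigma^2,\qquad C_0=e^{2D(E)+2}.$$
Fix a small $\kappa>0$, and put
$$v_1=C_0\sigma^2(\nu/\kappa)^{1/\beta_1},\qquad v_k=\max\{\varepsilon_k,v_0/\kappa\}\ \ (k\ge2),\qquad w=\sum_{k=1}^K\beta_kv_k,$$
$$u_1=1-(1+2\kappa)w/\beta_1,\qquad u_k=1-2\kappa w/\beta_k\ \ (k\ge2).$$
Then $w=2\Psi+O(\zeta)$ and $v_0<\kappa w$. Constants in $O(\zeta)$ may depend on $\kappa$. We take $R_0,A_0$ so large that $w$ is small compared with $\kappa$.

The layers are assigned as follows.

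| Layer | Assigned to |
|---|---|
| Band $k$, from $u_k$ to $v_k$ | user $k$ |
| Band $k$, from $v_k$ to $\kappa v_k$ | user 1 |
| Band $k$, from $\kappa v_k$ to $v_0$ | shared, at most one layer per user |
| Floor layer | user 1 |

*Rates.* Outside the shared range, user $k\ge2$ receives rate at most $\frac{\beta_k}2\log(1/\varepsilon_k)=R_k$. User 1 receives at most
$$\tfrac{\beta_1}2\log(1/v_1)+\tfrac12\log(\nu/\kappa)\le R_1.$$
The total rate of all layers is
$$R^*=\tfrac12\log A-D'+\sum_k\tfrac{\beta_k}2\log u_k\ \ge\ \tfrac12\log A-D(E)-(1+O(\kappa))\Psi-O(\zeta).\tag{3}$$
The shared range can be divided in any proportions. So every user can be given its rate whenever $R^*\ge R_\Sigma$. For small $\kappa$ and large $C$, this follows from the hypothesis of (a) with $\theta=1$.

*Powers.* The layer powers of user $k\ge2$ add up to at most $\beta_ku_k+\kappa w<\beta_k$. Those of user 1 add up to at most $\beta_1u_1+w+\kappa w+v_0<\beta_1$.

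A codeword is a signed sum of one point from each of the user's layers. For every tuple of points, averaging over signs gives a sign pattern whose energy is at most the sum of the energies. The number of layers is bounded, so one pattern works for a constant fraction of the tuples. The user fixes that pattern and keeps those tuples, at no cost in rate.

### C. Error Probability Analysis

Every sum of codewords lies in one fixed translate of $\Gamma$ or of $-\Gamma$, because each non-floor layer lies in a coset of $\Lambda$.

The sum also determines the messages. Reduction modulo $\Lambda$ identifies the floor point. In each band, reduction modulo successively coarser lattices then identifies the other layers.

Nearest-neighbor decoding therefore gives exponent $E$ for every message tuple. This proves (a) with $\theta=1$, under both criteria.

### D. Average Error above the Critical Rate

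Let $0<E\le E_{cr}$ and $\rho=\mu-1$. We may assume $R^*<R_\Sigma$. Divide the shared range so that the layer rates $r_k$ of the users satisfy $r_k\le R_k$. Since $\Delta\ge0$, we have $\sum_k(R_k-r_k)=R_\Sigma-R^*\le w$.

We now use random codes. Give user $j$ the following power per coordinate in band $k$:
$$p_{kk}=u_k,\qquad p_{1k}=(1+\kappa)v_k\ \ (k\ne1),\qquad p_{jk}=(1+\kappa)\kappa v_k\ \ (j\ne1,k).$$
The power constraints hold. In a band of length $m$, a word of power $p$ is drawn from $\mathcal N(0,pI)$ conditioned on $(m-1)p\le|x|^2\le mp$.

Gallager's bound [3], applied to each nonempty set $S$ of wrongly decoded users, bounds the mean error probability by
$$\sum_Se^{\rho nR_S}\int\Big(\mathbb E\,\varphi_{\sigma^2}(y-X_S)^{1/\mu}\Big)^{\mu}dy.$$
The integral factors over the bands. In band $k$, let $p_{Sk}$ be the largest power of a user in $S$, and let $q_{Sk}$ be the total power of the other users in $S$.

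Up to a factor $O(\sqrt m)$, the density of that strongest user is at most $e^{\frac m2(\log\mu-1+1/\mu)}$ times the density of $\mathcal N(0,\mu p_{Sk}I)$. Each other density is at most $O(\sqrt m)$ times its unconditioned Gaussian. The band therefore contributes at most
$$e^{\frac m2(\mu\log\mu-\mu+1)+o(m)}\Big(1+\frac{p_{Sk}+q_{Sk}/\mu}{\sigma^2}\Big)^{-\rho m/2}.$$
By (1), $\frac12(\mu\log\mu-\mu+1)=\rho D(E)-E$. So exponent $E$ is achieved if, for every $S$,
$$R_S\le\sum_k\frac{\beta_k}2\log\frac{p_{Sk}+q_{Sk}/\mu}{\sigma^2}-D(E).\tag{4}$$

In band $k$, the layers of $S$ lie below level $p_{Sk}$, and below $p_{Sk}/(1+\kappa)$ if $k\notin S$. For a proper subset $S$, the right side of (4) thus exceeds $r_S$ by at least $\frac{\beta_{\min}}2\log(1+\kappa)>w$. Hence (4) holds.

For the full set, $q_{Sk}\ge v_k$ when $k\ne1$. Expanding the logarithm shows that the right side of (4) is at least
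$$\tfrac12\log A-D(E)-(1-1/\mu+O(\kappa))\Psi-O(\zeta).$$
This completes the proof of (a). ∎

## IV. The Converse

We use four standard facts. The norms $\|\cdot\|_F$ and $\|\cdot\|_*$ are the Frobenius and nuclear norms.

**(T)** A law at relative entropy $b$ from the standard Gaussian can be coupled with it at mean squared distance at most $2b$ [17].

**(H)** Let $F,G$ be jointly Gaussian standard vectors whose cross-covariance has operator norm at most $c\le1$. If $g(G)$ is orthogonal to all polynomials in $G$ of degree less than $d$, then $\|\mathbb E[g(G)|F]\|_2\le c^d\|g(G)\|_2$. This follows from the Hermite expansion [18].

**(K)** Let $T$ have a smooth positive density, finite entropy and finite second moment. In any orthonormal basis, it can be coupled with a standard Gaussian $F$ so that $d_i=\mathbb E[T_iF_i]>0$ and
$$h(T)\le h(F)+\sum_i\log d_i.$$
Indeed, the increasing triangular map $F\mapsto T$ of Knothe [19] gives $h(T)-h(F)=\sum_i\mathbb E\log\partial_iT_i$. Integration by parts gives $\mathbb E\,\partial_iT_i=d_i$, and Jensen's inequality applies.

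**(M)** The $\ell_1$ and $\ell_2$ distances between the ordered singular values of two matrices are at most, respectively, the nuclear and Frobenius norms of their difference [20].

### A. An Entropy Bound for Reliable Codes

**Lemma 5.** Let $J$ be an arbitrarily distributed message taking $e^{O(n)}$ values, sent as a point $X=x(J)$ with $|X|^2=O(n)$. Suppose that, with probability tending to one, the error probability given $J$ is at most $p_n$, where $p_n$ has exponent $E$. Then
$$H(J)\le h(X+\sqrt tZ)-h(\sigma Z)-nD(E)+n\gamma+o(n).$$
We may take $\gamma=0$ if $E\le E_{cr}$ and $t\ge2\sigma^2$. For any $E>0$ and $t>0$, we may take $\gamma=2\sigma\sqrt{\mu/t}$.

*Proof.* Conditioning on the stated event lowers $H(J)$ by at most $o(n)$ and raises $h(X+\sqrt tZ)$ by at most $o(n)$. So assume that every message has error probability at most $p_n$.

For the first claim, take $1\le\mu'<\mu$, or $\mu'=1$ if $E=0$. Under noise of variance $\mu'\sigma^2$, the log-likelihood ratio against the true noise concentrates at $\frac n2(\mu'-1-\log\mu')$. So the decoder still has vanishing error probability. Apply Fano's inequality and (1), note that $t\ge\mu'\sigma^2$, and let $\mu'\to\mu$.

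For the second claim, suppose that a ball of radius $r$ contains $N$ codewords, and take its center as the origin. Rescale a lattice from Lemma 3 so that $r_1=r/(1-1/n)$. Its cell $\mathcal V$ contains $B(r/2)$ and has volume $e^{o(n)}\operatorname{vol}B(r)$. By property 2 and convexity, it contains at least half of every centered sphere of radius at most $r$.

Some rotation of $\mathcal V$ therefore contains $N/2$ of the codewords. Nearest-neighbor decoding minimizes their average error probability, so $N/4$ of them form a set with error probability at most $2p_n$. Periodize this set with the cell $(1+2a/r)\mathcal V\supset\mathcal V+B(a)$. The definition of $D(E)$ now gives, uniformly over all balls,
$$N\le\lambda\operatorname{vol}B(r+2a),\qquad\lambda=(2\pi e\sigma^2)^{-n/2}e^{-nD(E)+o(n)}.$$

Integrating over the level sets of $\varphi_t$, we obtain for every $y$
$$\sum_j\varphi_t(y-x(j))\le\lambda\,(2\pi t)^{-n/2}\int e^{-(|z|-2a)_+^2/2t}\,dz\le\lambda e^{n\gamma}.$$
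The last step uses $(|z|-2a)_+^2\ge|z|^2/(1+s)-4a^2/s$ with $s=2a/\sqrt{nt}$.

Let $Y'=X+\sqrt tZ$. Bound $H(J|Y')$ by the cross-entropy with the law proportional to $\varphi_t(Y'-x(j))$. This gives
$$H(J)\le h(Y')+\mathbb E\log\sum_j\varphi_t(Y'-x(j)),$$
and the claim follows. ∎

From now on $t=2\zeta$, so that $\gamma=O(\zeta)$. Lemma 5 with uniform messages and the Gaussian maximum-entropy bound give $\Delta\ge-O(\zeta)$.

Suppose that (b) fails for some $\eta$. Letting $C,R_0,A_0\to\infty$, we obtain a sequence of $E$-achievable instances $(A,R_1,\dots,R_K)$ with
$$\varepsilon:=\max_k\varepsilon_k\to0,\qquad\zeta=o(\varepsilon),\qquad\Delta\le(\theta-\eta)\Psi.\tag{5}$$
We will prove that $\Delta\ge\theta\Psi-o(\varepsilon)$. This is a contradiction, since $\Psi\ge\beta_{\min}\varepsilon/2$.

Below, $O(\cdot)$ and $o(\cdot)$ refer to this sequence of instances, except in $o(n)$. For each instance we take $n$ large enough to absorb $o(n)$ into $n\zeta$. We also pass to block lengths along which the bounded parameters that we introduce converge. Finally, we translate each codebook to have mean zero, which preserves the error probabilities and the bounds $\mathbb E|X_k|^2\le n\beta_k$.

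### B. Correlated Messages

Let $\mathsf P$ be the uniform law on message tuples. A law $\mathsf Q$ with uniform marginals is a *tilt of cost $i$* if, for each $\delta>0$, events of $\mathsf P$-probability at most $e^{-n(i+\delta)}$ have vanishing $\mathsf Q$-probability. This holds whenever the two laws extend to a larger space on which $\log(d\mathsf Q/d\mathsf P)=ni+o(n)$ in $\mathsf Q$-probability.

Fix a set $S$ of users and a tilt of cost $i=O(\varepsilon)$. Apply the definition to the event that the likelihood ratio of the messages in $S$ exceeds $e^{n(i+\delta)}$. It shows that these messages have entropy at least $n(R_S-i)-o(n)$.

Fixing the other messages at their best values gives a decoder for $X_S+\sigma Z$ with exponent $E$. Under maximal error, Lemma 5 applies directly. Under average error, Markov's inequality shows that it applies under $\mathsf Q$ with every positive exponent below $E-i$. Moreover,
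$$D(E)-D(E-i)\le(1/\theta-1+o(1))\,i.$$
For $E\le E_{cr}$ this holds because (1) has derivative $1/(\mu-1)$. For $E>E_{cr}$ it follows from Lemma 1. In all cases,
$$h_{\mathsf Q}(X_S+\sqrt tZ)\ge h(Z)-n\big[R_{S^c}+\Delta+i/\theta+o(\varepsilon)\big].\tag{6}$$
For the full set of users, the Gaussian maximum-entropy bound turns (6) into
$$-\frac1n\sum_{j<k}\mathbb E_{\mathsf Q}\langle X_j,X_k\rangle\le\Delta+\frac i\theta+o(\varepsilon).\tag{7}$$

### C. Good Codes Split the Space

**Lemma 6.** There are a standard Gaussian $G$, coupled with the independent messages, and mutually orthogonal projections $P_1,\dots,P_K$ summing to $I$, such that
$$m_k:=\operatorname{rank}P_k=(\beta_k+O(\sqrt\varepsilon))n,\qquad\mathbb E|X_k-P_kG|^2=O(\sqrt\varepsilon)n.$$

*Proof.* By (6) with $\mathsf Q=\mathsf P$, the law of $\sum_kX_k+\sqrt tZ$ is at relative entropy $O(\varepsilon)n$ from the standard Gaussian. By (T), there is a coupling with $\mathbb E|\sum_kX_k-G|^2=O(\varepsilon)n$. Put $M_k=\mathbb E[X_kG^{\mathsf T}]$ and $M_{-k}=\sum_{j\ne k}M_j$. Bessel's inequality gives
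$$\|M_k\|_F^2\le\beta_kn,\qquad\Big\|\sum_kM_k-I\Big\|_F^2=O(\varepsilon)n.\tag{8}$$

Fix $k$, and choose an orthogonal matrix $W$ with $\operatorname{tr}(M_{-k}WM_k^{\mathsf T})=\|M_k^{\mathsf T}M_{-k}\|_*$. Let $G',G''$ be jointly Gaussian standard vectors with $\mathbb E[G'G''^{\mathsf T}]=-\sqrt\varepsilon\,W$. Draw the messages of the users other than $k$ from their conditional law given $G=G'$. Separately, draw message $k$ from its conditional law given $G=G''$.

This is a tilt of cost $-\frac12\log(1-\varepsilon)$, and the users other than $k$ remain independent. Separating the linear terms and using (H) with $d=2$,
$$\mathbb E_{\mathsf Q}\Big\langle\sum_{j\ne k}X_j,X_k\Big\rangle\le-\sqrt\varepsilon\,\|M_k^{\mathsf T}M_{-k}\|_*+\varepsilon n.$$

Write $\approx$ for a difference of nuclear norm $O(\sqrt\varepsilon)n$. Then (7) gives $M_k^{\mathsf T}M_{-k}\approx0$, and (8) gives $M_k^{\mathsf T}M_k\approx M_k^{\mathsf T}$. By (M), the singular values $s$ of $M_k$ satisfy $\sum|s^2-s|=O(\sqrt\varepsilon)n$.

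Let $\Pi_k$ be the spectral projection of $M_k^{\mathsf T}M_k$ onto $[\frac14,\infty)$. Since $|s^2-1\{s\ge\frac12\}|\le3|s^2-s|$, we get
$$\Pi_k\approx M_k^{\mathsf T}M_k\approx M_k,\qquad\sum_k\Pi_k\approx I.$$
By (8), $\operatorname{tr}\Pi_k\le(\beta_k+O(\sqrt\varepsilon))n$, and summing over $k$ gives the matching lower bound. Therefore
$$\mathbb E|X_k-\Pi_kG|^2\le\beta_kn-2\operatorname{tr}(M_k\Pi_k)+\operatorname{tr}\Pi_k=O(\sqrt\varepsilon)n.$$

It remains to make the projections exactly orthogonal. We have
$$\sum_{j\ne k}\|\Pi_j\Pi_k\|_F^2=\operatorname{tr}\Pi_k\Big(\sum_j\Pi_j-I\Big)=O(\sqrt\varepsilon)n.$$
Round each eigenvalue of $\Pi=\sum_jj\Pi_j$ to a nearest element of $\{1,\dots,K\}$, and let $P_k$ be the resulting spectral projections. Then
$$\|(I-P_k)\Pi_k\|_F^2\le4\|(\Pi-kI)\Pi_k\|_F^2=O(\sqrt\varepsilon)n.$$
So $m_k\ge\operatorname{tr}(P_k\Pi_k)\ge(\beta_k-O(\sqrt\varepsilon))n$. As $\sum_km_k=n$, the rank estimate follows. Hence $\|P_k-\Pi_k\|_F^2=O(\sqrt\varepsilon)n$, which completes the proof. ∎

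### D. Overlap Costs Rate

Reorder the users so that $\varepsilon_1\ge\dots\ge\varepsilon_K$. Let $N_k=\mathbb E[X_k(P_kG)^{\mathsf T}]$, so that $N_kG$ is the best linear estimate of $X_k$ from $P_kG$. By Lemma 6,
$$N_kP_k=N_k,\qquad\|N_k-P_k\|_F^2+\mathbb E|X_k-N_kG|^2=O(\sqrt\varepsilon)n.\tag{9}$$

We build one tilt $\mathsf Q$, drawing the messages in the order $K,K-1,\dots,1$. Suppose the joint law of the messages with indices above $k$ has been defined. Put $U_k=\sum_{l>k}X_l$, and define the *overlap*
$$a_k=\frac1{m_k}\max\mathbb E\langle U_k,N_kF\rangle\ge0.\tag{10}$$
The maximum is over all couplings of those messages with a standard Gaussian $F$. It is attained by compactness, say by $F_k$. Note that $a_K=0$. Put
$$b_k=\min\{a_k,\sqrt{\varepsilon/\beta_{\min}}\},\qquad c_k=\theta b_k,\qquad G_k=P_k\Big(-c_kF_k+\sqrt{1-c_k^2}\,Z_k\Big),$$
where $Z_k$ is a fresh standard Gaussian. Draw message $k$ from its conditional law in Lemma 6, given $P_kG=G_k$.

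Each message is uniform. If we keep the same kernels but set every $c_k$ to zero, the messages become independent. The likelihood ratio between these two experiments is a product of Gaussian likelihood ratios, one for each pair $(P_kF_k,G_k)$. So the cost is
$$i=-\sum_k\frac{m_k}{2n}\log(1-c_k^2)=\frac{\theta^2}2\sum_k\beta_kb_k^2+o(\varepsilon).$$

By construction, $\mathbb E\langle U_k,N_kG_k\rangle=-c_km_ka_k$. By (9) and (H) with $d=2$,
$$|\mathbb E\langle U_k,X_k-N_kG_k\rangle|=O(c_k^2\varepsilon^{1/4})n=o(\varepsilon)n.$$
The left side of (7) is therefore at least $\theta\sum_k\beta_kb_k^2-o(\varepsilon)$. Hence
$$\Delta\ge\frac\theta2\sum_k\beta_kb_k^2-o(\varepsilon).\tag{11}$$
If $b_k\ne a_k$ for some $k$, the sum in (11) is at least $\varepsilon\ge2\Psi$, and we are done. So assume that $a_k=b_k=O(\sqrt\varepsilon)$ for every $k$.

### E. Rate Forces Overlap

Let $N=\sum_kN_k$. Then $NP_k=N_k$ and $\|N-I\|_F^2=O(\sqrt\varepsilon)n$. Obtain $\tilde N$ by raising to $\varepsilon$ every singular value of $N$ that is smaller. By (M), only $O(\sqrt\varepsilon)n$ singular values lie below $\frac12$, and $\sum|s-1|=O(\varepsilon^{1/4})n$. Thus $\log|\det\tilde N|\ge-o(1)n$.

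Fix $j<K$. Under $\mathsf Q$, apply (K) to $T=\tilde N^{\mathsf T}(U_j+\sqrt tZ)$, in a basis adapted to the projections $P_k$. Let $\alpha_k$ be the mean of the $d_i$ over the range of $P_k$. Since $t=o(\varepsilon)$,
$$\alpha_k=\frac1{m_k}\mathbb E\langle U_j,N_kF\rangle+o(\sqrt\varepsilon).$$
By (6) and the concavity of the logarithm,
$$\sum_k\frac{m_k}n\log\alpha_k\ge-\sum_{k\le j}R_k-o(1).\tag{12}$$

For $k>j$ we have $\alpha_k\le1+o(1)$. To see this, replace $U_j$ by $\sum_{l>j}G_l$ and $N_k$ by $P_k$, using Lemma 6 and (9). Then apply the Cauchy–Schwarz inequality to $\langle G_k,P_kF\rangle$.

For $k\le j$ we claim that $\alpha_k\le a_k+o(\sqrt\varepsilon)$. Let $F$ depend on the construction of $\mathsf Q$ only through the messages with indices above $j$. It is then admissible in (10), so
$$m_ka_k\ge\mathbb E\langle U_j,N_kF\rangle+\sum_{k<l\le j}\mathbb E\langle X_l,N_kF\rangle.$$
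For each $l$ in the sum, $F\to F_l\to G_l\to X_l$ is a Markov chain. Since $\langle G_l,P_kF\rangle=0$,
$$\langle X_l,N_kF\rangle=\langle X_l-G_l,N_kF\rangle+\langle G_l,(N_k-P_k)F\rangle.$$
By (H) with $d=1$, both terms have expectation $O(c_l\varepsilon^{1/4})n=o(\sqrt\varepsilon)n$. This proves the claim.

Choose $\tilde a_k=a_k+o(\sqrt\varepsilon)$ so that $\tilde a_k\ge\varepsilon$, and so that $\tilde a_k\ge\alpha_k$ for every $j$ with $k\le j<K$. Since $\sqrt\varepsilon\log\varepsilon\to0$, we may replace $m_k/n$ by $\beta_k$ in front of $\log\tilde a_k$. Also $-2R_k=\beta_k\log\varepsilon_k$. So (12) gives
$$\sum_{k\le j}\beta_k\log\frac{\tilde a_k^2}{\varepsilon_k}\ge-o(1)\qquad(j=1,\dots,K-1).$$
Now use $x\ge1+\log x$, and sum by parts against the nonincreasing sequence $\varepsilon_k$:
$$\sum_{k<K}\beta_k\tilde a_k^2\ge\sum_{k<K}\beta_k\varepsilon_k\Big(1+\log\frac{\tilde a_k^2}{\varepsilon_k}\Big)\ge\sum_{k<K}\beta_k\varepsilon_k-o(\varepsilon).$$
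Finally, $\varepsilon_K\le e^{-2R_\Sigma}=O(1/A)=o(\varepsilon)$. Thus $\sum_k\beta_ka_k^2\ge2\Psi-o(\varepsilon)$, and (11) yields $\Delta\ge\theta\Psi-o(\varepsilon)$. This contradicts (5) and proves Theorem 1. ∎

## V. Performance Comparison

For two users, the scheme of [1] guarantees an exponent of at most $E_P(\beta_{\max}Ae^{-2R_\Sigma})$. Corollary 1 removes the factor $\beta_{\max}$, for any number of users. For two equal users in the expurgation region of that scheme, the exponent is doubled.

Under maximal error at $E=0$, time division with fixed fractions $\tau_k$ loses $\frac12\sum_k\tau_k\log(\tau_k/\beta_k)+o(1)$ from the sum capacity. This is a positive constant unless the time fractions equal the power fractions. By (2), the optimal loss tends to zero.

As an example, take two equal users with $R_1=2R_2$ and $E\le E_{cr}$. Then $\Psi$ has order $A^{-2/3}$, which dominates $\zeta=1/A$, and (2) becomes
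$$R_\Sigma=\tfrac12\log\frac A\mu-\frac{\theta+o(1)}4\Big(\frac\mu A\Big)^{2/3}.$$
So the single-user benchmark is approached, but it is strictly out of reach at every large SNR. The two error criteria also have different reliability functions. At the critical rate, maximal error loses twice as much as average error.

## VI. Discussion and Conclusion

At high SNR, the reliability problem of the Gaussian MAC reduces to that of the unconstrained single-user channel. The reduction accepts any constellation, lattice or not, so any improvement of the Poltyrev exponent passes to the MAC. Under maximal error, nesting in subspaces also attains the leading term of the remaining loss.

The result is asymptotic, and it does not give the exact exponent at a fixed SNR. It excludes the neighborhoods of the corners, where some rate stays bounded. The term $\Psi$ in (2) is resolved only when it dominates $\zeta$, which is a stronger requirement for $E>E_{cr}$. In that range, we also leave open where in $[2E/(1+2E),\,1]$ the average-error constant lies.
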